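\documentclass[10pt,twocolumn,amsmath,amssymb,aps,physrev]{revtex4-2}
\usepackage{bm}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Kappa Distributions and their Entropy from the Second Law}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent We determine all the continuous, positive velocity distributions without plateaus that can serve as equilibrium states of an ideal gas driven by external fields. No entropy, partition function or counting rule is assumed. Planck's form of the second law holds if and only if all the equilibrium states are one decreasing function of $(\varepsilon-\mu)/k_B\Theta$. For a shape independent of the density, the largest work per particle delivered by a two-box perpetual motion lies between one and two times the distance from that shape to the Kappa family, and both constants are sharp. The two-parameter Kappa gas obeys all the laws of thermodynamics exactly whenever its energy is finite, and not only for $\ell=-5/2$. Its absolute temperature is unique up to units and depends on the density. Replacing it by the parameter $T$ of the distribution violates the second law for every finite $\kappa$.
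\end{abstract}

\maketitle

\section{Introduction}

Power-law velocity distributions entered space physics as fits to magnetospheric electron spectra \cite{Olbert,Vasyliunas}, and they are now a standard description of suprathermal populations \cite{Pierrard}. Lima and Benetti \cite{LB1} collected the variants in use into the two-parameter Kappa Velocity Distribution (\textbf{KVD}),
\begin{equation}\label{E1}
F_{\kappa\ell}=A\left(1+\frac{\varepsilon}{\kappa k_BT}\right)^{-s},\quad
A=\frac{n\lambda_T^3\,\Gamma(s)}{\kappa^{3/2}\,\Gamma(s-\frac32)},
\end{equation}
where $\varepsilon=mv^2/2$, $s=\kappa-\ell$ and $\lambda_T=h/\sqrt{2\pi mk_BT}$. We measure distributions in units of $(m/h)^3$, so the phase-space element is $d\tau=(m/h)^3d^3x\,d^3v$. We take $\kappa>0$, and $s>5/2$ so that the energy is finite.

The same authors then associated an entropy with (\ref{E1}) and concluded that thermodynamics survives only for $\ell=-5/2$, with standard averages and with $T$ as the temperature \cite{LB2}. Their argument uses an approximate deformed factorial and an identity supported by a plot. More recently they argued, for the Tsallis case, that thermal equilibrium between power-law gases means $T_1=T_2$ \cite{LB3}.

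Other treatments also start from a chosen entropy or ensemble. It is known that a concave trace-form entropy, such as that of Tsallis \cite{Tsallis}, generates consistent thermodynamic relations \cite{Chavanis,Naudts,Cleymans}, and Treumann \cite{Treumann} wrote the \textbf{KVD} with a chemical potential inside the bracket. Temperatures have been derived from entropic composition rules \cite{Livadiotis,Jensen}. Integrating factors for the heat have been studied for ensembles depending on $\beta H$ \cite{Kozlov}, and for Tsallis and related ensembles \cite{CB,Campisi}. A Tsallis ensemble has more than one such factor \cite{CB}, so its existence does not identify the temperature.

Here we proceed in the opposite direction and assume only that perpetual motion is impossible. This is the idea behind passivity \cite{PW,Lenard}, which selects the Gibbs state when arbitrary many-body operations are allowed. External fields acting on an ideal gas can do less, since they only rearrange the one-particle phase space \cite{Gardner}. For these operations we obtain: \textit{(i)} all the sets of equilibrium states allowed by the second law, together with their entropy; \textit{(ii)} a sharp estimate of the violation caused by any departure from the Kappa shape; and \textit{(iii)} the only possible absolute temperature of the Kappa gas. To our knowledge, the necessity in \textit{(i)}, the estimate \textit{(ii)} and the uniqueness in \textit{(iii)} are new.

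\section{Entropy from the Second Law}

Call a distribution $F(\bm v)$ \emph{admissible} if it is continuous and positive, has finite density and energy, and is not constant on any open set. Isotropy and monotonicity are not assumed. Let $\mathcal E$ be any set of admissible distributions, regarded as the equilibrium states of one species of particles. An isolated box relaxes to a member of $\mathcal E$ at constant particle number $N$ and energy $U$.

Consider finitely many boxes, each filled uniformly with a member of $\mathcal E$. A \emph{stirring} is an invertible, volume-preserving map of their joint one-particle phase space. By Liouville's theorem, any cyclic action of external fields is a stirring, and the work done is the change of the total energy. As in Ref.~\cite{Gardner}, we regard the exchange of two small cells as an allowed operation. The second law then reads:

\smallskip
\noindent\textbf{(P)} \textit{No stirring preserves every $N_j$, raises no $U_j$, and lowers some $U_j$.}
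\smallskip

\noindent If (P) failed, part of the work gained could be dissipated to restore all the boxes but one. The only remaining effect would be work obtained by cooling a single body, which Planck's principle forbids.

\smallskip
\noindent\textbf{Theorem 1.} \textit{The set $\mathcal E$ obeys} (P) \textit{if and only if there is one continuous, strictly decreasing function $\psi$ such that every $F\in\mathcal E$ satisfies}
\begin{equation}\label{E2}
\psi\big(F(\bm v)\big)=\frac{\varepsilon(\bm v)-\mu_F}{k_B\Theta_F}
\end{equation}
\textit{with constants $\mu_F$ and $\Theta_F>0$. The function $\psi$ is unique up to an increasing affine map. The entropy}
\begin{equation}\label{E3}
S[f]=k_B\int\sigma(f)\,d\tau,\qquad \sigma(u)=\int_0^u\psi(u')\,du',
\end{equation}
\textit{summed over the boxes, is then conserved by stirring and never lowered by relaxation.}
\smallskip

To prove necessity we need only \emph{swaps}. Suppose that $F_1(\bm v_1)>F_2(\bm v_2)$ in boxes 1 and 2, which may be the same box. Take a ball $B$ about the origin on which $F_1(\bm v_1+\bm b)>F_2(\bm v_2+\bm b)$, and disjoint spatial regions $D_1,D_2$ in the two boxes that are translates of each other. Exchanging the cells $D_j\times(\bm v_j+B)$ by translation moves
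\begin{equation}\label{E4}
q=\frac{m^3|D_1|}{h^3}\int_B\big[F_1(\bm v_1+\bm b)-F_2(\bm v_2+\bm b)\big]d^3b
\end{equation}
particles from box 1 to box 2. Box 1 loses the energy $q\bar\varepsilon_1$ and box 2 gains $q\bar\varepsilon_2$, where $\bar\varepsilon_j$ is an average of $\varepsilon$ over $\bm v_j+B$ with a positive weight. Shrinking $B$ brings $\bar\varepsilon_j$ as close to $\varepsilon(\bm v_j)$ as we wish. Adjusting $|D_1|$ afterwards gives any sufficiently small $q>0$. Swaps made in disjoint spatial regions simply add.

Inside one box, (P) therefore requires $\varepsilon(\bm v_1)\le\varepsilon(\bm v_2)$ whenever $F(\bm v_1)>F(\bm v_2)$. This is Gardner's condition \cite{Gardner}. Equal energies are also excluded, since $\bm v_1$ could be moved slightly outwards. Hence $F=G(\varepsilon)$, where $G$ is continuous and, having no plateau, strictly decreasing. It tends to zero because it is integrable. Let $E_F(u)$, for $0<u\le F(0)$, be its inverse: the energy at which the occupation equals $u$.

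Now take two boxes and a level $u<\min_jF_j(0)$. We may choose $F_1(\bm v_1)$ slightly above $u$ and $F_2(\bm v_2)$ slightly below, or the reverse. Thus any small number $q$, \emph{of either sign}, can be transferred at the level $u$, with
\begin{equation}\label{E5}
\begin{gathered}
\Delta N_2=-\Delta N_1=q,\\
\Delta U_1=-q\,[E_1(u)+\delta_1],\quad \Delta U_2=q\,[E_2(u)+\delta_2].
\end{gathered}
\end{equation}
The particle balance is exact, and the errors $\delta_j$ are as small as desired. Such transfers between equal occupations are the ones used in reversible energy-filtered engines \cite{Humphrey}.

Suppose that three points $\big(E_1(u_i),E_2(u_i)\big)$ were not collinear. Then the linear system
\begin{equation}\label{E6}
\sum_i q_i=0,\quad \sum_i q_iE_1(u_i)=-\sum_i q_iE_2(u_i)=Q
\end{equation}
would be solvable for any $Q>0$. With small $\delta_j$ and small $Q$, the three transfers would preserve both particle numbers and lower both energies, contradicting (P). So $E_2$ is an affine function of $E_1$ on their common domain. Its slope is positive, because both functions strictly decrease.

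Fix $F_0\in\mathcal E$ and $\Theta_0>0$. For each $F$ we have just found constants with $E_F=\mu_F+(\Theta_F/\Theta_0)E_{F_0}$ near $u=0$. Put $\psi_F=(E_F-\mu_F)/k_B\Theta_F$ on $(0,F(0)]$. Any two of these functions are affinely related on their common domain and agree near $u=0$, so they agree on all of that domain. They define a single function $\psi$ on the union of the domains, which proves (\ref{E2}). Any other solution is affine in each $E_F$, which gives the uniqueness.

Conversely, assume (\ref{E2}). Integration of the inverse function gives
\begin{equation}\label{E7}
k_B\Theta\,\sigma(F)=(\varepsilon-\mu)F+\int_\varepsilon^\infty G(\varepsilon')\,d\varepsilon'.
\end{equation}
Over a box of volume $V$, the last term integrates to $PV=2U/3$. So $S[F]$ converges absolutely and $\Theta S=U+PV-\mu N$. Since $\sigma$ is concave, $\sigma(f)\le\sigma(F)+\psi(F)(f-F)$. For any $f$ in the box with values in the domain of $\psi$, this yields
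\begin{equation}\label{E8}
S[f]-S[F]\le\frac{U[f]-U[F]-\mu\,(N[f]-N[F])}{\Theta}.
\end{equation}
Relaxation at fixed $N$ and $U$ therefore cannot lower $S$, while stirring conserves $\sum_jS_j$. After any sequence of these operations that restores every $N_j$, we apply (\ref{E8}) to each initial state and find $\sum_j\Delta U_j/\Theta_j\ge0$. This implies (P) and completes the proof.

\section{Equilibrium Distribution Function}

Theorem 1 leaves $\psi$ free. Maxwell's law and the \textbf{KVD} have a further property: their shape does not depend on the density. Let us then take $\mathcal E=\{cF:c>0\}$, with $F$ admissible and decreasing in $\varepsilon$, and ask by how much the second law fails.

It is convenient to describe the shape by
\begin{equation}\label{E9}
\chi(t)=E_F\big(F(0)e^{-t}\big),\qquad t\ge0,
\end{equation}
the energy at which $F$ has fallen by the factor $e^{-t}$. This function increases from $0$ to $\infty$. The \textbf{KVD} and the Maxwellian correspond to
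\begin{equation}\label{E10}
\bar\chi(t)=\kappa k_BT\,(e^{t/s}-1),\qquad \bar\chi(t)=k_BT\,t.
\end{equation}
Write $\osc=\sup-\inf$ over $t\ge0$. The distance from $F$ to the Kappa family is the energy
\begin{equation}\label{E11}
d(F)=\inf_{\bar\chi}\ \osc(\chi-\bar\chi),
\end{equation}
where $\bar\chi$ runs over all the curves (\ref{E10}).

To measure the violation, fill box 1 with $F$ and box 2 with $e^aF$, $a>0$. Perform finitely many swaps between them that preserve $N_1$ and $N_2$ and do not raise $U_2$. Let $\mathcal N$ be the sum of the numbers (\ref{E4}) over the swaps directed from 1 to 2. The same number of particles returns. Once box 2 is restored, the work $-\Delta U_1$ has been drawn from box 1 alone. We define $w(F)$ as the supremum of $-\Delta U_1/\mathcal N$ over all such operations and all $a$.

\smallskip
\noindent\textbf{Theorem 2.} \textit{For every such $F$, with infinite values allowed,}
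\begin{equation}\label{E12}
d(F)\le w(F)\le2\,d(F),
\end{equation}
\textit{and both constants are attained. If $w$ is finite, some curve} (\ref{E10}) \textit{satisfies $|\chi-\bar\chi|\le w$ for all $t$.}
\smallskip

We begin with the upper bound. For $\alpha\ge0$ put
\begin{equation}\label{E13}
r(t)=\chi(t)-\alpha\,\chi(t+a).
\end{equation}
A point of box 1 with occupation $F(0)e^{-t}$ has the energy $\varepsilon_1=\chi(t)$. A point of box 2 with occupation $F(0)e^{-t'}$ has $\varepsilon_2=\chi(t'+a)$. Exchanging them sends particles from 1 to 2 if $t<t'$, and then $\varepsilon_1-\alpha\varepsilon_2\le r(t)$. It sends particles back if $t>t'$, and then $\varepsilon_1-\alpha\varepsilon_2\ge r(t)$. Summing over the particles moved, and using $\Delta U_2\le0$, we get
\begin{equation}\label{E14}
-\Delta U_1\le-\Delta U_1-\alpha\,\Delta U_2\le\mathcal N\osc r.
\end{equation}
Given $\bar\chi$, choose $\alpha=e^{-a/s}$, or $\alpha=1$ in the Maxwellian case. Then $\bar\chi(t)-\alpha\bar\chi(t+a)$ is constant, so $\osc r\le(1+\alpha)\osc(\chi-\bar\chi)$. This gives $w\le2d$.

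For the lower bound, suppose that $w$ is finite and fix $a$. Take $0<t_1<t_2<t_3$, and set $x_i=\chi(t_i)$, $y_i=\chi(t_i+a)$ and $\lambda=(y_2-y_1)/(y_3-y_1)$. At the levels $F(0)e^{-t_i}$ make the transfers
\[
(q_1,q_2,q_3)=\pm\,\mathcal N\,(\lambda-1,\ 1,\ -\lambda).
\]
They satisfy $\sum_iq_i=\sum_iq_iy_i=0$. An arbitrarily small change of $\lambda$ makes the second sum strictly negative, so that $\Delta U_2\le0$ despite the errors in (\ref{E5}). Both signs are available, and the definition of $w$ gives
\begin{equation}\label{E15}
\left|x_2-x_1-(y_2-y_1)\frac{x_3-x_1}{y_3-y_1}\right|\le w.
\end{equation}
Since $0<x_3/y_3<1$, we can let $t_3\to\infty$ along a sequence on which $x_3/y_3$ converges to some $\alpha(a)\le1$. This sequence does not depend on $t_1$ or $t_2$, and therefore
\begin{equation}\label{E16}
\osc\big[\chi(t)-\alpha(a)\,\chi(t+a)\big]\le w.
\end{equation}

Because $\chi$ is unbounded, (\ref{E16}) shows that $\alpha(a)>0$ and that $\alpha(a)=\lim_{t\to\infty}\chi(t)/\chi(t+a)$. It follows that $\alpha(a+b)=\alpha(a)\alpha(b)$. As $\alpha\le1$, it is monotone, so $\alpha(a)=e^{-\gamma a}$ with $\gamma\ge0$. The functions $\chi_a(t)=e^{-\gamma a}[\chi(t+a)-\chi(a)]$ vanish at $t=0$, satisfy $\osc(\chi-\chi_a)\le w$, and obey
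\begin{equation}\label{E17}
\chi_a(t+b)=e^{\gamma b}\chi_{a+b}(t)+\chi_a(b).
\end{equation}

We now average over $a$, as in Sz\'ekelyhidi's approach to the stability of functional equations \cite{HIR}. Let $M$ be a Banach limit, that is, a positive, normalized, translation-invariant linear functional on the bounded functions of $a>0$. For each $t$ the function $a\mapsto\chi_a(t)$ is bounded, so we may set $\bar\chi(t)=M[\chi_a(t)]$. This function is nondecreasing and vanishes at $t=0$. It satisfies $\osc(\chi-\bar\chi)\le w$, hence $|\chi-\bar\chi|\le w$, and by (\ref{E17})
\begin{equation}\label{E18}
\bar\chi(t+b)=e^{\gamma b}\bar\chi(t)+\bar\chi(b).
\end{equation}

If $\gamma>0$, interchanging $t$ and $b$ gives $\bar\chi=C(e^{\gamma t}-1)$. If $\gamma=0$, then $\bar\chi$ is additive and monotone, so $\bar\chi=Ct$. In both cases $C>0$, since $\chi$ is unbounded. The corresponding distribution $\bar G$, normalized by $\bar G(0)=1$, obeys $\bar G(\varepsilon+w)\le G(\varepsilon)/G(0)$ and so has finite energy. For $\gamma>0$ this means $s=1/\gamma>5/2$. Thus $\bar\chi$ is one of the curves (\ref{E10}), and $d\le w$.

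Two examples show that the constants are sharp. The first is the core--halo distribution
\[
G=(1-p)\,e^{-\varepsilon/k_BT_c}+p\,e^{-\varepsilon/k_BT_h},
\]
with $T_c<T_h$ and $0<p<1$. Here $\chi(t)-k_BT_ht$ decreases monotonically from $0$ to $k_BT_h\ln p$, so $d=k_BT_h\ln(1/p)$. Monotonicity gives $\osc r\le d$ for $\alpha=1$, and (\ref{E14}) yields $w=d$. The second is $\chi=k_BT(t+\frac12\sin t)$, for which $d=k_BT$ and $\alpha(a)=1$. Taking $a=\pi$ in (\ref{E16}) gives $w=2d$. This completes the proof.

Since (P) implies $w=0$, \emph{the only admissible shapes that are independent of the density and obey the second law are the} \textbf{KVD} \emph{and its Maxwellian limit}. Moreover, a merely bounded violation already forces the tail to be a power law or an exponential, up to a bounded shift in energy. For instance, the regularized \textbf{KVD} \cite{Scherer}, which is (\ref{E1}) multiplied by $e^{-\varepsilon/\varepsilon_c}$, has $\chi=\varepsilon_c(t-s\ln t)+O(1)$ at large $t$. If its parameters do not depend on the density, then $w=\infty$.

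\section{Absolute Temperature and Thermodynamics}

Let us return to (\ref{E1}). In terms of the deformed logarithm $\ln_{\kappa\ell}u=\kappa(1-u^{-1/s})$ of Ref.~\cite{LB2}, its inverse is
\begin{equation}\label{E19}
E_F(u)=\kappa k_BT\big[(A/u)^{1/s}-1\big]=\mu-k_B\Theta\ln_{\kappa\ell}u,
\end{equation}
where
\begin{equation}\label{E20}
\Theta=T\,A^{1/(\kappa-\ell)},\qquad \mu=\kappa k_B(\Theta-T).
\end{equation}
This is (\ref{E2}) with $\psi=-\ln_{\kappa\ell}$, so (\ref{E3}) becomes an entropy of Tsallis type,
\begin{equation}\label{E21}
S=\kappa k_B\int\left[\frac{s}{s-1}f^{1-1/s}-f\right]d\tau.
\end{equation}
Curves (\ref{E19}) with different $s$ are not affinely related. The second law thus forbids the exponent of an equilibrium Kappa gas from varying with density or temperature.

\smallskip
\noindent\textbf{Theorem 3.} \textit{For every $\kappa>0$ and $\kappa-\ell>5/2$, the family} (\ref{E1})\textit{, with $n$ and $T$ arbitrary, obeys the zeroth, first, second and third laws exactly, with the temperature} (\ref{E20}) \textit{and the entropy} (\ref{E21})\textit{. Any other differentiable, extensive entropy of the equilibrium states that is additive over boxes and compatible with swaps equals $c_1S+c_2N+c_3V$. In particular, $T$ is not an absolute temperature for any finite $\kappa$, even when $\ell=-5/2$.}
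\smallskip

The second law follows from Theorem 1. Direct integration, together with the Euler relation below (\ref{E7}), gives
\begin{gather}
PV=\frac23U=\frac{\kappa}{s-\frac52}\,Nk_BT,\label{E22}\\
S+\kappa k_BN=\frac{s\,\kappa k_BN}{s-\frac52}\,A^{-1/s}\propto U^{\frac{3}{2s}}V^{\frac1s}N^{1-\frac5{2s}}.\label{E23}
\end{gather}
The three exponents are positive and add up to one, so $S$ is extensive and concave. Differentiating (\ref{E23}) gives the first law in Gibbs form,
\begin{equation}\label{E24}
\Theta\,dS=dU+P\,dV-\mu\,dN.
\end{equation}

At fixed $n$ we have $\Theta\propto T^{1-3/2s}$, so $S+\kappa k_BN\propto\Theta^{3/(2s-3)}$. As $\Theta\to0$, the heat capacity vanishes and $S/N$ tends to $-\kappa k_B$, whatever the volume. This is Nernst's form of the third law, which fails for the Maxwellian gas. It is a property of the classical formulas and ignores quantum degeneracy. Table~\ref{tab1} collects these results.

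For the uniqueness, let $\Sigma(N,U,V)$ be a differentiable, extensive entropy whose sum over the boxes never decreases when a swap is followed by relaxation. Apply this to the transfer (\ref{E5}) with both signs of $q$. To first order in $q$, and letting $\delta_j\to0$, we find that
\[
\frac{\partial\Sigma}{\partial N}+\frac{\partial\Sigma}{\partial U}\,\big[\mu+k_B\Theta\,\psi(u)\big]
\]
takes the same value in any two boxes, for all small $u$. Hence $\Theta\,\partial_U\Sigma=c_1$ and $\partial_N\Sigma+\mu\,\partial_U\Sigma=c_2$ are independent of the state. By (\ref{E24}), $\Sigma-c_1S-c_2N$ depends on $V$ alone, and extensivity makes it $c_3V$. Thus $\partial_U\Sigma=c_1/\Theta$, which cannot equal $1/T$ because $\Theta/T$ varies with the density.

The zeroth law follows from a Carnot engine. Transfer $q$ particles from box 1 to box 2 at a level $u$, and return them at a level $u'>u$. Box 1 gives up the heat $Q_1$ and box 2 receives $Q_2$, where $Q_j=qk_B\Theta_j[\psi(u)-\psi(u')]$ in the limit of vanishing errors. The engine is reversible, and $Q_2/Q_1=\Theta_2/\Theta_1$ is Kelvin's definition of absolute temperature. Between two Kappa gases with the \emph{same} $T$ and $n_2<n_1$, its efficiency is
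\begin{equation}\label{E25}
\eta=1-\left(\frac{n_2}{n_1}\right)^{1/(\kappa-\ell)}.
\end{equation}
For $\kappa=3/2$, $\ell=-5/2$ and $n_1=16\,n_2$, it equals $1/2$.

Suppose now that a wall, or a chain of intermediate bodies, carried a small heat $Q$ from box 2 to box 1 while $\Theta_2<\Theta_1$. Running the engine with $Q<Q_1<Q\,\Theta_1/\Theta_2$ would leave both boxes with less energy and with their original particle numbers. This is perpetual motion. Heat can therefore flow only towards lower $\Theta$, and (\ref{E8}) shows that $\Theta_1=\Theta_2$ maximizes the total entropy. This proves Theorem 3.

The rule that heat flows from higher to lower $T$ until $T_1=T_2$ \cite{LB3} is thereby excluded. Indeed, a sufficiently dilute box has both $T_2>T_1$ and $\Theta_2<\Theta_1$.

\begin{table}[t!]
\caption{\label{tab1}Exact equilibrium quantities of the Kappa gas, with $s=\kappa-\ell$, and their Boltzmann limits.}
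\begin{ruledtabular}
\begin{tabular}{lll}
 & Finite $\kappa$ & $\kappa\to\infty$\\[2pt]
\hline\\[-7pt]
$\Theta$ & $TA^{1/s}$ & $T$\\[4pt]
$\mu$ & $\kappa k_BT\,(A^{1/s}-1)$ & $k_BT\ln A$\\[4pt]
$PV/Nk_BT$ & $\kappa/(s-\frac52)$ & $1$\\[4pt]
$S/Nk_B$ & $\kappa\big[sA^{-1/s}/(s-\frac52)-1\big]$ & $\frac52-\ln A$\\[4pt]
$S/Nk_B$ as $\Theta\to0$ & $-\kappa$ & $-\infty$\\[4pt]
$\eta$ at $T_1=T_2$ & $1-(n_2/n_1)^{1/s}$ & $0$\\[2pt]
\end{tabular}
\end{ruledtabular}
\end{table}

The failure of $T$ can also be seen with pistons and a potential step alone. Let two connected chambers have the potential energies $0$ and $\phi>0$, and let (\ref{E1}) hold with $\varepsilon$ replaced by the total one-particle energy. The upper chamber contains a \textbf{KVD} with the same $\Theta$ as the lower one, but with $\kappa k_BT$ increased by $\phi$, as in velocity filtration \cite{Scudder}. If it holds a fraction $z$ of the particles, (\ref{E22}) gives
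\[
\sum_jP_jV_j=\frac{N(\kappa k_BT+z\phi)}{s-\frac52}.
\]
Suppose that a single reservoir could hold $T$ fixed. Raise the step from $0$ to $\phi$, expand both chambers by a factor $R>1$, lower the step, and compress back. The fraction $z$ does not depend on the overall volume, so the work of raising the step is recovered on lowering it. The cycle delivers
\begin{equation}\label{E26}
W=\frac{Nz\phi}{\kappa-\ell-\frac52}\,\ln R>0
\end{equation}
from that one reservoir.

We can now identify the role of $\ell=-5/2$. For a single box at fixed $N$, (\ref{E22}) gives
\begin{equation}\label{E27}
dU+P\,dV=T\,d\left[\frac{\kappa\,Nk_B}{s-\frac52}\ln\big(VT^{3/2}\big)\right]
\end{equation}
for every $\ell$. The choice $\ell=-5/2$ makes the prefactor $Nk_B$, which is the exact content of the relation found in Ref.~\cite{LB2}. It is a calibration of $T$, since $F_{\kappa\ell}$ coincides with $F_{\kappa',-5/2}$ when $\kappa'=s-5/2$ and $\kappa'T'=\kappa T$. One box has many integrating factors, and only a comparison of different states selects $\Theta$. In terms of the multiplier $\alpha$ of Ref.~\cite{LB2}, our result is $\Theta=T(1-\alpha/\kappa)$. This is the state-dependent factor that was absorbed into the entropy there.

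\section{Final Remarks}

We have obtained the entropy of a non-Maxwellian gas, and the Kappa distribution itself, from the impossibility of perpetual motion. Among all admissible shapes independent of the density, only the fat-tailed \textbf{KVD} obeys both the second and the third law. For any other shape that decreases with energy, (\ref{E12}) determines the violation of the second law to within a factor of two. The restriction to $\ell=-5/2$ is unnecessary, but $T$ must be replaced by $\Theta$.

Standard averages are not indispensable either. If particle number, energy and pressure are all computed with a normalized escort weight proportional to $F^{\,b}$, that weight is again of the form (\ref{E1}). Our results apply to it with $s$ replaced by $bs$, provided that $bs>5/2$.

These conclusions concern an ideal gas acted upon through its one-particle phase space. They determine which equilibria a relaxation mechanism may have, but they do not provide the mechanism. Nor do they restrict driven, nonequilibrium plasmas, whose distributions may have other shapes.

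\end{document}
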